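\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\kc}{\kappa^{(c)}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\Ds}{\Delta^{*}}

\title[From c-freeness to infinitesimal freeness]
{A passage from c-freeness to infinitesimal freeness by the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'evrier, Mastnak, Nica and Szpojankowski attached a transformation $\Ds$
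of multilinear functionals to every linear map
$\Delta : \cV \to \cV \otimes \cV$, and proved that it turns c-free
cumulants into infinitesimal free cumulants. We give a short proof of their
theorem, in its full generality, directly from the definitions. The idea is
to glue the last and the first argument of a functional into one variable.
Boolean and c-free cumulants then become the ordinary moments and the
ordinary free cumulants of a single trace on $\cV \oplus (\cV \otimes \cV)$.
The theorem is the coefficient of $t$ in the moment-cumulant formula for the
variables $x + t \Delta x$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the link between two refinements of free independence:
the \emph{c-freeness} studied in \cite{BLS}, and the \emph{infinitesimal
freeness} of \cite{BS, FN}. Belinschi and Shlyakhtenko \cite{BS} found a map
$\Psi$ which carries the additive convolution of the first theory to that of
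the second, in one variable. F\'evrier, Mastnak, Nica and Szpojankowski
\cite{FMNS} obtained the multivariate version from a general identity between
cumulants. Our purpose is to give a simpler proof of that identity.

\subsection{The framework.}

For a complex vector space $\cV$, let $\fM_{\cV}$ be the space of sequences
$f = (f_n)_{n \geq 1}$ of multilinear functionals $f_n : \cV^n \to \bC$.
We omit the index $n$ when the arguments are displayed. We call $f$
\emph{tracial} if every $f_n$ is invariant under cyclic rotation of its
arguments.

Given $\varphi, \chi, \varphi' \in \fM_{\cV}$, we write $\kappa$ for the free
cumulants of $\varphi$, $\beta$ for the Boolean cumulants of $\chi$, $\kc$ for
the c-free cumulants of $(\varphi, \chi)$, and $\kappa'$ for the infinitesimal
free cumulants of $(\varphi, \varphi')$. All four belong to $\fM_{\cV}$; their
definitions are recalled in Section 2.

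\subsection{The transformation $\Ds$ and the theorem of \cite{FMNS}.}

\begin{notation}
Let $\Delta : \cV \to \cV \otimes \cV$ be linear. We write
$\Delta x = x' \otimes x''$, a finite sum of simple tensors being understood.
For $g \in \fM_{\cV}$, define $\Ds g \in \fM_{\cV}$ by
\begin{equation} \label{eq:Ds}
(\Ds g)(x_1, \ldots, x_n)
= \sum_{m=1}^n g(x_m'', x_{m+1}, \ldots, x_n, x_1, \ldots, x_{m-1}, x_m').
\end{equation}
\end{notation}

\begin{theorem}[{\cite[Theorem 1.7]{FMNS}}] \label{thm:main}
Let $\cV$ be a complex vector space, let $\Delta : \cV \to \cV \otimes \cV$ be
linear, and let $\varphi, \chi \in \fM_{\cV}$ with $\varphi$ tracial.
If $\varphi' = \Ds \beta$, then $\kappa' = \Ds \kc$.
\end{theorem}

The main example is $\cV = \mathrm{span} \{ X_1, \ldots, X_k \}$, with
$\Delta X_i = X_i \otimes X_i$. A linear functional on
$\bC \langle X_1, \ldots, X_k \rangle$ is specified by its value at $1$ and by
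its moments, which form an element of $\fM_{\cV}$. It is called a
\emph{distribution} in $k$ variables if its value at $1$ is $1$. For a
distribution $\nu$ with Boolean cumulants $\beta_{\nu}$, let $\Psi(\nu)$ be the
functional which vanishes at $1$ and has moments $\Ds \beta_{\nu}$. In this
example Theorem \ref{thm:main} is \cite[Theorem 1.4]{FMNS}. It has the
following consequence for the c-free operations $\boxplus_c, \star_c$ and the
infinitesimal operations $\boxplus_B, \star_B$, which are recalled in Section 5.

\begin{corollary}[{\cite[Theorems 1.2 and 1.3]{FMNS}}] \label{cor:ops}
Let $\mu_1, \nu_1$ be distributions in $k$ variables and $\mu_2, \nu_2$
distributions in $\ell$ variables, with $\mu_1, \mu_2$ tracial.

(1) If $k = \ell$ and
$(\mu_1, \nu_1) \boxplus_c (\mu_2, \nu_2) = (\mu, \nu)$, then
\[
(\mu_1, \Psi(\nu_1)) \boxplus_B (\mu_2, \Psi(\nu_2)) = (\mu, \Psi(\nu)).
\]

(2) If $(\mu_1, \nu_1) \star_c (\mu_2, \nu_2) = (\mu, \nu)$, then
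\[
(\mu_1, \Psi(\nu_1)) \star_B (\mu_2, \Psi(\nu_2)) = (\mu, \Psi(\nu)).
\]
\end{corollary}

\subsection{A trace which accounts for both $\beta$ and $\kc$.}

We enlarge $\cV$ to
\[
\cW := \cV \oplus (\cV \otimes \cV),
\]
so that a tensor $b \otimes a$ counts as a \emph{single} argument.

\begin{definition}
A family $F \in \fM_{\cW}$ \emph{encodes} a pair $(f,g)$ of elements of
$\fM_{\cV}$ if $F$ is tracial and
\begin{align*}
F(x_1, x_2, \ldots, x_n) &= f(x_1, x_2, \ldots, x_n), \\
F(b \otimes a, x_2, \ldots, x_n) &= g(a, x_2, \ldots, x_n, b)
\end{align*}
for all $n \geq 1$ and $a, b, x_1, \ldots, x_n \in \cV$.
\end{definition}

\begin{theorem} \label{thm:trace}
Let $\varphi, \chi \in \fM_{\cV}$, with $\varphi$ tracial. There is a family
$\hp \in \fM_{\cW}$ which encodes $(\varphi, \beta)$ and whose free cumulants
$\hk$ encode $(\kappa, \kc)$.
\end{theorem}

This statement involves neither $\Delta$ nor anything infinitesimal. It
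explains Theorem \ref{thm:main}: the sum \eqref{eq:Ds} is what the product rule
produces when each $x_i$ is moved to $x_i + t \Delta x_i \in \cW$, and the
product rule treats moments and cumulants alike.

\subsection{Earlier work, and organization of the note.}

The proof in \cite{FMNS} solves explicitly for $\kappa'$ and for $\kc$, and
compares the results. Its formula for $\kc$ (Proposition 4.1 there) rests on
three lemmas, which use the M\"obius function of the lattice of non-crossing
partitions, two further partial orders, and a duality between these orders
given by the Kreweras complement. The comparison (Section 6 there) matches
terms through a bijection for each position $m$ in \eqref{eq:Ds}. The proof
below needs no inversion formula, partial order or complement, and the product
rule takes the place of the matching.

The closest later work that we know of is by Arizmendi, C\'ebron and Gilliers
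\cite{ACG}. They extend the link of \cite{FMNS} to non-tracial states by
replacing infinitesimal freeness with a new notion, cyclic freeness. Its
cumulants use partitions with a marked block, the other blocks being read in
orders which depend on the marked one. We use none of this apparatus and do
not treat that extension. We have not examined its proof, so our step-by-step
comparison is with \cite{FMNS} only.

Our contribution is Theorem \ref{thm:trace} and the reduction of Theorem
\ref{thm:main} to it. The ingredients have the following precedents.

-- Obtaining infinitesimal cumulants by differentiating free cumulants is due
to F\'evrier and Nica \cite{FN}, following the viewpoint of \cite{BS}. Section 4
is in substance their formula for the case when $\varphi'$ is $\varphi$ composed
with a derivation \cite[Theorem 1.3]{FN}. The role of $\cW$ is to bring an
arbitrary $\chi$ within reach of that idea.

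-- Cutting a partition at the end of its first block, as we do in Section 3,
is the standard way of relating Boolean cumulants to free and c-free ones; for
these relations see \cite{BLS, Le, BN08, An, EP}. Merging the two end points of
a partition is one of the steps in \cite[Remark 6.6]{FMNS}.

-- Boolean cumulants are read as moments of their inner arguments in the map
$\Phi$ of Belinschi and Nica \cite{BN09}. The order of the factors in
$b \otimes a$ is suggested by the identity
$\langle a w b \, \xi, \xi \rangle = \mathrm{Tr}(b P a \, w)$ for matrices, where
$P$ projects onto the unit vector $\xi$. Vector states are used to model
c-freeness in \cite{CDG, CG}.

No result from these papers is assumed. Section 2 reviews the definitions,
Section 3 proves Theorem \ref{thm:trace}, Section 4 proves Theorem
\ref{thm:main}, and Section 5 deduces Corollary \ref{cor:ops}.

\section{Review of the cumulant functionals}

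Let $NC(n)$ be the set of \emph{non-crossing} partitions of
$\{1, \ldots, n\}$: those with no $p<q<r<s$ such that $p,r$ lie in one block and
$q,s$ in another. Let $\mathrm{Int}(n)$ be the set of partitions into intervals.
A block $B$ of $\pi \in NC(n)$ is \emph{inner} if some block $C$ has
$\min C < \min B \leq \max B < \max C$, and \emph{outer} otherwise. For a tuple
$x = (x_1, \ldots, x_n)$, we write $x|B$ for the subtuple indexed by $B$, in
increasing order.

\begin{definition}
The families $\kappa, \beta, \kc, \kappa'$ are defined by requiring, for all
$n \geq 1$ and $x \in \cV^n$, that
\begin{align}
\varphi(x) &= \sum_{\pi \in NC(n)} \ \prod_{B \in \pi} \kappa(x|B),
\label{eq:free} \\
\chi(x) &= \sum_{\pi \in \mathrm{Int}(n)} \ \prod_{B \in \pi} \beta(x|B),
\label{eq:bool} \\
\chi(x) &= \sum_{\pi \in NC(n)} \
\prod_{\substack{B \in \pi \\ \text{outer}}} \kc(x|B)
\prod_{\substack{C \in \pi \\ \text{inner}}} \kappa(x|C),
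\label{eq:cfree} \\
\varphi'(x) &= \sum_{\pi \in NC(n)} \ \sum_{B \in \pi} \kappa'(x|B)
\prod_{\substack{C \in \pi \\ C \neq B}} \kappa(x|C).
\label{eq:inf}
\end{align}
In each line the one-block partition contributes the cumulant of order $n$
being defined, and all other terms involve only lower orders. So each line has
a unique solution.
\end{definition}

The next fact is well known.

\begin{lemma} \label{lem:tracial}
A family $\varphi$ is tracial if and only if its family $\kappa$ of free
cumulants is tracial.
\end{lemma}

\begin{proof}
Suppose that $\kappa_j$ is rotation invariant for all $j<n$. The shift
$i \mapsto i+1 \pmod n$ permutes the partitions in $NC(n)$ with at least two
blocks, and $(x_2, \ldots, x_n, x_1)|B$ is a rotation of $x|(B+1)$. By
\eqref{eq:free}, $\varphi_n - \kappa_n$ is therefore rotation invariant. Both
implications follow by induction on $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}

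We prescribe the cumulants $\hk$, and then compute the moments. By
multilinearity, it is enough to define $\hk$ on tuples in which each entry lies
in $\cV$ or in $\cV \otimes \cV$. If all entries lie in $\cV$, put
$\hk = \kappa$. If exactly one lies in $\cV \otimes \cV$, put
\begin{equation} \label{eq:hk}
\hk(u, \, b \otimes a, \, v) := \kc(a, v, u, b),
\end{equation}
where $u, v$ are possibly empty strings of elements of $\cV$; the right-hand
side is bilinear in $(b,a)$, as required. In all other cases put $\hk = 0$.

The family $\kappa$ is tracial by Lemma \ref{lem:tracial}, and rotating the
arguments on the left of \eqref{eq:hk} does not change the string $(v,u)$. So
$\hk$ is tracial, and it encodes $(\kappa, \kc)$. Define $\hp$ from $\hk$ by
formula \eqref{eq:free}. It agrees with $\varphi$ on $\cV$, and it is tracial by
Lemma \ref{lem:tracial} applied on $\cW$. It remains to show that $\beta$ equals
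the family $\gamma \in \fM_{\cV}$ given by
\[
\gamma(x_1) := \kc(x_1), \qquad
\gamma(x_1, \ldots, x_j) := \hp(x_j \otimes x_1, x_2, \ldots, x_{j-1})
\quad (j \geq 2).
\]

Sort the partitions $\pi$ in \eqref{eq:cfree} by the largest element $j$ of the
block containing $1$. As $\pi$ is non-crossing, it splits into two freely
chosen pieces: a partition $\rho \in NC(j)$ in which $1$ and $j$ share a block,
and a non-crossing partition $\sigma$ of $\{j+1, \ldots, n\}$. A block is outer
in $\pi$ exactly when it is outer in its own piece. Hence the sum over $\sigma$
gives $\chi(x_{j+1}, \ldots, x_n)$, which is read as $1$ if $j=n$.

The sum over $\rho$ gives $\gamma(x_1, \ldots, x_j)$. This is clear for $j=1$.
For $j \geq 2$, erasing the point $j$ identifies the partitions $\rho$ with all
of $NC(j-1)$, since $j$ and $1$ are cyclic neighbours. The block of $1$ is outer
and contributes a factor $\kc(x_1, v, x_j) = \hk(x_j \otimes x_1, v)$. Every
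other block $C$ is inner and contributes $\kappa(x|C) = \hk(x|C)$. The sum is
thus the expansion \eqref{eq:free} of
$\hp(x_j \otimes x_1, x_2, \ldots, x_{j-1})$. We obtain
\[
\chi(x_1, \ldots, x_n)
= \sum_{j=1}^n \gamma(x_1, \ldots, x_j) \, \chi(x_{j+1}, \ldots, x_n).
\]
Sorting \eqref{eq:bool} by its first block gives the same recursion with
$\beta$ in place of $\gamma$. By induction on $n$, we have $\gamma = \beta$.
\qed

\section{Proof of Theorem \ref{thm:main}}

For $x \in \cV^n$ and $t \in \bC$, put
\[
x^t := (x_1 + t \Delta x_1, \ldots, x_n + t \Delta x_n) \in \cW^n .
\]
If $F$ encodes $(f,g)$, then multilinearity and traciality give
\begin{align*}
F(x^t)
&= F(x) + t \sum_{m=1}^n
F(\Delta x_m, x_{m+1}, \ldots, x_n, x_1, \ldots, x_{m-1}) + O(t^2) \\
&= f(x) + t \, (\Ds g)(x) + O(t^2).
\end{align*}
Apply this to the families $\hp$ and $\hk$ of Theorem \ref{thm:trace}, in the
identity of polynomials in $t$
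\[
\hp(x^t) = \sum_{\pi \in NC(n)} \ \prod_{B \in \pi} \hk(x^t|B).
\]
Comparing the coefficients of $t$, we get
\[
(\Ds \beta)(x) = \sum_{\pi \in NC(n)} \ \sum_{B \in \pi} (\Ds \kc)(x|B)
\prod_{\substack{C \in \pi \\ C \neq B}} \kappa(x|C).
\]
The left-hand side is $\varphi'(x)$. So $\Ds \kc$ solves \eqref{eq:inf}, whose
only solution is $\kappa'$. \qed

\begin{remark}
The explicit formula for $\kc$ on which \cite{FMNS} relies also follows from
Theorem \ref{thm:trace}, for tracial $\varphi$. The inverse of \eqref{eq:free} is
$\kappa(x) = \sum_{\pi} \text{M\"ob}(\pi, 1_n) \prod_{B \in \pi} \varphi(x|B)$,
where M\"ob is the M\"obius function of $NC(n)$ and $1_n$ is the one-block
partition \cite[Lecture 11]{NS}. Applied to
$\hk(x_n \otimes x_1, x_2, \ldots, x_{n-1})$, with $n \geq 2$, it reads
\[
\kc(x) = \sum_{\pi \in NC(n-1)} \text{M\"ob}(\pi, 1_{n-1}) \,
\beta \bigl( x | (B_1 \cup \{n\}) \bigr)
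\prod_{\substack{C \in \pi \\ C \neq B_1}} \varphi(x|C),
\]
where $B_1$ is the block of $\pi$ containing $1$. This is
\cite[Proposition 4.1]{FMNS}, with the point $n$ erased from the indexing
partitions.
\end{remark}

\section{Additive convolutions, free products, and the proof of
Corollary \ref{cor:ops}}

We now indicate by subscripts the functionals to which cumulants belong. By
\eqref{eq:free}, \eqref{eq:cfree} and \eqref{eq:inf}, a pair $(\mu, \nu)$ is
specified by the values of $(\kappa_{\mu}, \kc_{\mu, \nu})$ on tuples of
indeterminates, and a pair $(\mu, \mu')$ with $\mu'(1) = 0$ by those of
$(\kappa_{\mu}, \kappa'_{\mu, \mu'})$. We describe the four operations in these
terms, as is done in \cite[Section 8]{FMNS}.

\begin{definition}
The convolutions $\boxplus_c$ and $\boxplus_B$ add the respective pairs of
cumulants. The products $\star_c$ and $\star_B$ take their direct sums. Here the
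direct sum $f \oplus g$ of families in $k$ and $\ell$ variables equals $f$ on
tuples from $X_1, \ldots, X_k$, equals $g$ (with shifted indices) on tuples from
$X_{k+1}, \ldots, X_{k+\ell}$, and vanishes on all other tuples of
indeterminates.
\end{definition}

\begin{proof}[Proof of Corollary \ref{cor:ops}]
Let $\diamond$ stand for $+$ in (1) and for $\oplus$ in (2). The family
$\kappa_{\mu} = \kappa_{\mu_1} \diamond \kappa_{\mu_2}$ is tracial, and hence so
is $\mu$, by Lemma \ref{lem:tracial}. The map $\Ds$ respects $+$ because it is
linear. It respects $\oplus$ because
$(X_{i_m}, \ldots, X_{i_n}, X_{i_1}, \ldots, X_{i_m})$ contains the same
indeterminates as $(X_{i_1}, \ldots, X_{i_n})$. Theorem \ref{thm:main} now gives
\begin{align*}
\kappa'_{\mu, \Psi(\nu)}
= \Ds \bigl( \kc_{\mu_1, \nu_1} \diamond \kc_{\mu_2, \nu_2} \bigr)
&= \Ds \kc_{\mu_1, \nu_1} \diamond \Ds \kc_{\mu_2, \nu_2} \\
&= \kappa'_{\mu_1, \Psi(\nu_1)} \diamond \kappa'_{\mu_2, \Psi(\nu_2)},
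\end{align*}
which is the assertion in both cases.
\end{proof}

\end{document}
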